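# Universal spin spiral in the Mott insulator of bosons with weak spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetic ground state of two-component bosons with weak spin-orbit (SO) coupling on the square lattice, at one particle per site and fixed small $t/U$. We treat the full quantum Bose-Hubbard model for every mixture of Rashba and Dresselhaus coupling, without a superexchange, classical or spin-wave approximation. We prove that the leading energy shift is the exact spin stiffness times the minimum of a gauged sigma model, and that spin correlations on the SO length scale converge to those of a coplanar anharmonic spiral. Its pitch is given by complete elliptic integrals and is independent of $t/U$. It agrees with the pitch set by the band minima only for unidirectional coupling, and is $0.967$ times that value for Rashba coupling.

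---

Spiral magnets are among the simplest systems that choose a period unrelated to their lattice. The period often results from competition between exchange and the Dzyaloshinsky-Moriya (DM) interaction [1], and anisotropy deforms the spiral into a soliton lattice [2]. When the DM term and the anisotropy both come from SO coupled hopping, an $SU(2)$ gauge structure ties them together [3,4], and the natural continuum theory is a gauged sigma model [5,6]. Distorted spirals are well known as one-dimensional solutions of such theories [7–9]. Their competition with two-dimensional textures has been explored with trial states and numerical minimization [6,10].

Bosons in optical lattices offer a direct route to this physics. Cai, Zhou and Wu [11] derived the superexchange model of the SO coupled Mott insulator. From a spin-wave instability they inferred a spiral whose pitch at weak coupling equals that of the superfluid. Classical simulations found spirals, skyrmion crystals and vortex crystals [12–14]. Quantum effects have since been treated by spin-wave expansions [15,16], dynamical mean-field theory [17] and tensor networks [18]. The last two studies used $12\times12$ lattices, which cannot resolve a long incommensurate period. Rigorous information on the ground state is available without SO coupling, where it can be taken fully polarized [19], and on a special strong-coupling line of the superexchange model [15]. We know of no proof of the spiral for non-Abelian coupling. One obstacle is that, at fixed $t/U$ and weak SO coupling, the energy that selects the texture is smaller than the error of any finite-order strong-coupling expansion.

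In this article we prove that the spiral forms, and find its shape. A convergent unitary transformation turns the Bose-Hubbard model into a sum of positive local terms. Matching upper and lower bounds then reduce the quantum problem to the gauged sigma model, which we minimize among all two-dimensional textures. Charge fluctuations change the overall energy scale and nothing else at leading order.

We place $L^2$ bosons on an $L\times L$ torus, with

$$
H_\kappa=-t\sum_{x,\mu}\big[b_x^\dagger e^{i\kappa\mathbf A_\mu\cdot\boldsymbol\sigma/2}b_{x+e_\mu}+h.c.\big]+\frac U2\sum_x(n_x-1)^2 .\tag{1}
$$

Here $b_x=(b_{x\uparrow},b_{x\downarrow})^T$, and $\mathbf A_1,\mathbf A_2$ are fixed real vectors, not both zero. The ground-state energy is $E_\kappa$. The Rashba model of Ref. [11], with hoppings $t_0$ and $\lambda$, has $\mathbf A_1=\hat e_y$, $\mathbf A_2=\hat e_x$, $t^2=t_0^2+\lambda^2$ and $\kappa=2\arctan(\lambda/t_0)$. In the coordinate $X=\kappa x$, the gauged sigma model has energy density

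$$
\mathcal E(\mathbf m)=\tfrac12\sum_\mu|D_\mu\mathbf m|^2,\qquad D_\mu\mathbf m=\partial_\mu\mathbf m-\mathbf A_\mu\times\mathbf m,\qquad|\mathbf m|=1.\tag{2}
$$

We normalize $\kappa$ so that the matrix $(\mathbf A_1,\mathbf A_2)$ has singular values $1$ and $\beta\in[0,1]$. In principal axes for $X$ and for spin, Eq. (2) has $\mathbf A_1=\hat e_1$ and $\mathbf A_2=\beta\hat e_2$ [10].

The unidirectional case $\beta=0$ is a pure gauge, up to a boundary twist. Undoing the gauge transformation turns the ferromagnet into a harmonic spiral of wave number $\kappa$ [11].

For $\beta>0$ the coupling cannot be gauged away. Let a bar denote the average over the angle $\Phi$, and define $a\in(0,1]$ by

$$
f(\Phi)=\sqrt{a^2+\beta^2\sin^2\Phi},\qquad\overline f=1 .\tag{3}
$$

The spiral and its mean energy density are, in principal axes,

$$
\mathbf m_*=(0,\cos\Phi,\sin\Phi),\qquad\frac{d\Phi}{dX_1}=f(\Phi),\qquad e_*=\frac{1-a^2}{2}.\tag{4}
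$$

Our result is the following. There is $\epsilon_0>0$ such that, for each fixed $0<t/U<\epsilon_0$, two statements hold as $\kappa\to0$ with $\kappa L\to\infty$.

**(A)** There is a stiffness $\rho=(t^2/U)[1+O(t/U)]$, independent of the $\mathbf A_\mu$, such that

$$
\frac{E_\kappa-E_0}{\kappa^2L^2}\to\rho\,e_* .\tag{5}
$$

**(B)** For smooth compactly supported $\boldsymbol\psi:\mathbb R^2\to\mathbb R^3$, let $M=2\kappa^2\sum_x\boldsymbol\psi(\kappa x)\cdot\mathbf S_x$. If $0<\beta<1$, the translation average of any ground state satisfies

$$
\langle M^2\rangle\to\mathbb E\Big(\int\boldsymbol\psi\cdot\mathbf m\,d^2X\Big)^2,\tag{6}
$$

where $\mathbf m$ is a uniformly random translate of $\mathbf m_*$. If $\beta=1$, every sequence has a subsequence obeying Eq. (6), with an additional random rotation of $X$ and $\mathbf m$ together about $\hat e_3$.

The proof starts from an exact replacement for the superexchange model at $\kappa=0$. Set $U=1$, $\epsilon=t$ and $J=4\epsilon^2$. Write $H_0=I+\epsilon\sum_{\langle xy\rangle}T_{xy}$, with $I=\sum_xI_x$ and $I_x=(n_x-1)^2/2$. For a set of sites $Z$, we use the following notation:

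- $N_Z$ is the particle number and $I_Z=\sum_{x\in Z}I_x$.
- $\Pi_Z$ projects onto single occupancy of every site.
- $P_Z\le\Pi_Z$ projects further onto the maximal spin $|Z|/2$.
- $h_{xy}=\Pi_{xy}-P_{xy}$ is the singlet projector.

The product state with one up spin per site is $\Omega$. For connected $Z$, put $r_Z=I_Z+J\sum_{\langle xy\rangle\subset Z}h_{xy}$. Then

$$
\begin{aligned}
(1+N_Z)(1-\Pi_Z)&\le C|Z|\,I_Z,\\
(1+N_Z)(1-P_Z)&\le C|Z|^4r_Z/J .
\end{aligned}\tag{7}
$$

The first inequality follows from $N_Z\le|Z|+2I_Z$ and $1-\Pi_Z\le2I_Z$. For the second, use $1-P_Z\le\sum_{x<y}h_{xy}$ on the range of $\Pi_Z$. Along a singly occupied path of $d$ bonds, the exchange of the endpoints is a product of adjacent exchanges, each used at most twice. The triangle inequality therefore gives $h_{xy}\le4d\sum_{\rm path}h$.

Call an operator *scalar* if it conserves particle number, commutes with global spin rotations, and is real in the occupation basis. We will construct a unitary $W$ and scalar operators $k_Z$, supported on connected sets and covariant under lattice symmetries, such that

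$$
W^\dagger H_0W-E_0=\sum_Zk_Z,\qquad0\le k_Z\le\delta_Zr_Z,\qquad\sum_{Z\ni x}e^{|Z|}\delta_Z\le C.\tag{8}
$$

Moreover, for every site, bond and square $\Lambda$, with $K_\Lambda=\sum_{Z\subset\Lambda}k_Z$,

$$
k_x\ge\tfrac12I_x,\qquad k_{xy}\ge\tfrac12Jh_{xy},\qquad(1-C\epsilon)r_\Lambda\le K_\Lambda\le(1+C\epsilon)r_\Lambda .\tag{9}
$$

The construction uses the Kirkwood-Thomas ansatz [20] and the idea of relatively bounded local perturbations [21].

A *local series* is a translation-invariant power series in $\epsilon$, starting at first order, with two properties. Each term of order $j$ is attached to a connected set of at most $j+1$ sites. The norms of the order-$j$ terms sum to at most $C^j$ per site. For terms containing the unbounded hopping operator we use the norm $\|O(1+N_Z)^{-1}\|$.

For an occupation pattern $\alpha$ of $L^2$ bosons, other than single occupancy, let $Y(\alpha)=\{x:n_x\ne1\}$. Let $\hat\alpha$ be the scalar operator on $Y$ that maps each state in the range of $P_Y$ to the corresponding maximal-spin state with occupations $\alpha$. It annihilates the orthogonal complement. In the all-up sector these operators commute, and their products vanish when the sets $Y$ overlap. Hence $e^{\hat v}\Omega$, with $\hat v=\sum_\alpha v(\alpha)\hat\alpha$, is an eigenvector of $H_0$ provided

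$$
I(\alpha)v(\alpha)=-\epsilon\sum_{\langle xy\rangle}\langle\alpha|e^{-\hat v}T_{xy}e^{\hat v}|\Omega\rangle .\tag{10}
$$

Only patterns meeting the bond contribute, at most two on each side of $T_{xy}$. Iterating Eq. (10) thus produces terms with the required connected supports.

Let $\nu_j$ be the sum per site of $|Y(\alpha)||v(\alpha)|$ over the order-$j$ terms. Since $\sum_{x\in Y}n_x=|Y|$, the terms with a given $x\in Y$, weighted by $1+n_x$, have total size $2\nu_j$. On an occupation state, $T_{xy}$ has $\ell^1$ norm at most $1+n_x+n_y$. Also $I(\alpha)\ge|Y(\alpha)|/2$. Consequently $\sum_j\nu_j\epsilon^j$ is majorized by the analytic solution of $\nu=C\epsilon(1+C\nu)^4$, and $\hat v$ is a local series.

To make this dressing unitary, solve $dW/d\tau=WG$ with $W(0)=1$, together with

$$
\mathcal V=W^\dagger\hat vW,\qquad\frac{d\mathcal V}{d\tau}=[\mathcal V,G],\qquad G=\sum\big[(1-P_Z)\mathcal V_ZP_Z-h.c.\big].\tag{11}
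$$

The sum runs over the terms $\mathcal V_Z$ of $\mathcal V$. A commutator of overlapping terms is attached to the union of their sets. The equations are solved order by order, and the total norms per site obey

$$
\mathsf w_j(\tau)\le\mathsf w_j(0)+8\int_0^\tau\sum_{i=1}^{j-1}i(j-i)\,\mathsf w_i\mathsf w_{j-i}\,d\tau' .
$$

Since $\sum_ii^{-2}(j-i)^{-2}\le7j^{-2}$, induction gives $\mathsf w_j\le B^je^{112j\tau}/j^3$ for a large constant $B$. Thus $G$ is a local series for $0\le\tau\le1$.

By Schur's lemma $P_Z\mathcal V_ZP_Z$ is a multiple of $P_Z$, so $G\Omega=\mathcal V\Omega$ up to a multiple of $\Omega$. Hence $W(\tau)\Omega\propto e^{\tau\hat v}\Omega$, and we take $W=W(1)$.

The same induction shows that conjugation by this flow preserves local series. The commutator $[I,G]$ is also a local series, because each term of $G$ acts only where $N_Z=|Z|$. It follows that $W^\dagger H_0W=I+\sum_ZV_Z$, where the sum is a local series and $\Omega$ is an eigenvector.

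Expand $V_Z\Omega=e_Z\Omega+\sum_\alpha v_Z(\alpha)\hat\alpha\Omega$, and replace $V_Z$ by

$$
V_Z'=V_Z-e_Z-\sum_\alpha v_Z(\alpha)(\hat\alpha+\hat\alpha^\dagger).
$$

There are at most $4^{|Z|}$ patterns in $Z$, so this is still a local series. The eigenvector property gives $\sum_Zv_Z(\alpha)=0$, so the total operator changes only by a constant. Now $V'_Z\Omega=0$, and rotation invariance implies $V_Z'P_Z=0$.

The first-order generator on a bond is $-\epsilon[(1-\Pi)T\Pi-h.c.]$. We can therefore estimate the successive orders of $V'$ using Eq. (7).

1. The first-order term is $\epsilon(1-\Pi)T(1-\Pi)$. It is bounded by $C\epsilon I_Z$.
2. At second order, the block $\Pi_ZV'_Z\Pi_Z$ vanishes for three-site sets. On a bond it equals $\epsilon^2(4\Pi-\Pi T^2\Pi)=Jh$. The other blocks annihilate $P_Z$, and Cauchy-Schwarz bounds them by $C\epsilon I_Z+C\epsilon^3(\Pi_Z-P_Z)\le C\epsilon r_Z$.
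3. A term of order $j\ge3$ is bounded by $C\epsilon^{j-2}|Z|^4r_Z$ times the norm of its coefficient.

Let $V_Z''$ be $V_Z'$ with the bond terms $Jh_{xy}$ removed. For small $\epsilon$ we have shown that $\pm V''_Z\le\delta'_Zr_Z$, with $\sum_{Z\ni x}e^{|Z|}\delta'_Z\le C\epsilon$. Take $k_Z=V_Z''+\delta_Z'r_Z$. Add the unused fractions $1-O(\epsilon)$ of $I_x$ and $Jh_{xy}$ to $k_x$ and $k_{xy}$. This proves Eqs. (8) and (9). Positivity also shows that the eigenvalue we constructed is $E_0$.

Terms of order below $L/4$ do not depend on $L$. The rest contribute $O(e^{-L})=o(\kappa^3)$ per site to the energies below. We therefore use the infinite-lattice $k_Z$, with $|Z|\le L/4$. From here on $\epsilon$ is fixed, and constants may depend on it.

Next we switch on the SO coupling. For a scalar operator $O$ with base point $x$ in its support, define

$$
O^\kappa=\mathcal R_xO\mathcal R_x^\dagger,\qquad\mathcal R_x=\prod_y\exp\Big[-i\kappa\sum_\mu(y-x)_\mu\mathbf A_\mu\cdot\mathbf S_y\Big].\tag{12}
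$$

Base points are chosen covariantly under translations. This rule leaves $I_x$ unchanged and turns $T_{xy}$ into the hopping of Eq. (1). Let $W_\kappa$ be generated by the gauged terms of $G$ of order below $L/4$.

By the Baker-Campbell-Hausdorff formula, moving the base point within $Z$ changes $\mathcal R_x$ in two ways. One is a global rotation, which commutes with $O$. The other is a set of on-site rotations through angles $\kappa^2c_y\mathbf F+O(\kappa^3|Z|^3)$, where $\mathbf F=\mathbf A_1\times\mathbf A_2$ and $|c_y|\le C|Z|^2$.

Apply this to each factor in the expansions of $W_\kappa^\dagger H_\kappa W_\kappa$ and $k_Z^\kappa$. On a hopping factor it changes only a $2\times2$ matrix. The factors $G_Z$, $\hat\alpha$ and $h_{xy}$ involve at most $|Z|$ particles. Errors therefore cost only powers of $|Z|$, which the local series absorb. The subtractions made above still cancel when each $\hat\alpha$ and $h_{xy}$ is gauged at its own base point. We obtain

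$$
W_\kappa^\dagger H_\kappa W_\kappa-E_0=\sum_Zk_Z^\kappa+\kappa^2\sum_Z\mathbf F\cdot\boldsymbol{\mathcal F}_Z+O\big(\kappa^3(L^2+I)\big),\tag{13}
$$

where the $\boldsymbol{\mathcal F}_Z$ are Hermitian vector operators with exponentially summable norms.

Scalar operators and spin rotations commute with time reversal, so $\mathbf F\cdot\boldsymbol{\mathcal F}_Z$ is even under it. The Wigner-Eckart theorem makes $P_Z\boldsymbol{\mathcal F}_ZP_Z$ a real multiple of the total spin, which is odd. This block of $\mathbf F\cdot\boldsymbol{\mathcal F}_Z$ must therefore vanish.

Let $r$ denote $r_Z$ for the whole torus. By Eq. (7), every state with $\langle r\rangle\le C\kappa^2L^2$ then satisfies

$$
\langle W_\kappa^\dagger H_\kappa W_\kappa\rangle-E_0=\sum_Z\langle k_Z^\kappa\rangle+O(\kappa^3L^2).\tag{14}
$$

Also $h_{xy}\le2h^\kappa_{xy}+C\kappa^2$, so Eqs. (9) and (13) give

$$
W_\kappa^\dagger H_\kappa W_\kappa-E_0\ge\tfrac18r-C\kappa^2L^2 .\tag{15}
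$$

We now define the stiffness by a variational problem, analogous to those for diffusion coefficients in interacting particle systems [22]. On a square $\Lambda$ of side $\ell$, consider vectors $\eta$ with $\ell^2$ bosons, exactly one of them down. Let $\eta(x)$ be the amplitude of the singly occupied state with the down spin at $x$. Let $p_\mu$ be the average of $\eta(x+e_\mu)-\eta(x)$ over the bonds of $\Lambda$ in direction $\mu$. By square symmetry,

$$
\min_{\eta\text{ with given }p}\langle\eta,K_\Lambda\eta\rangle=2\rho_\ell\,\ell^2|p|^2\tag{16}
$$

for a number $\rho_\ell$. Equation (9) gives $\rho_\ell=\frac J4(1-\ell^{-1})[1+O(\epsilon)]$. Write $\rho_-=\liminf\rho_\ell$ and $\rho_+=\limsup\rho_\ell$. In what follows $\kappa\to0$ is taken first, and constants in $O(\kappa^n)$ may depend on the other auxiliary parameters.

For the upper bound, choose the minimizer $\eta$ linearly in $p$, and let $\eta_c$ be its part with $I_\Lambda>0$. Extend both by up spins outside $\Lambda$, and denote their translates by a superscript $x$. Consider the formal vector

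$$
\xi(p)=\sum_y(p\cdot y)S_y^-\Omega+\ell^{-2}\sum_x\eta_c^x .
$$

Each $k_Z^{1/2}\xi$ is a finite sum. With one $Z$ taken from each translation class, we claim that

$$
{\sum_Z}'\|k_Z^{1/2}\xi(p)\|^2\le(2\rho_\ell+C\ell^{-1/2})|p|^2 .\tag{17}
$$

To see this, split $\xi=\ell^{-2}\sum_{x:\,Z\subset\Lambda+x}\eta^x+\zeta_Z$. By Cauchy-Schwarz, the first part contributes at most $\ell^{-2}\langle\eta,K_\Lambda\eta\rangle=2\rho_\ell|p|^2$ to the sum over $Z$.

On the sites and bonds of $Z$, the remainder $\zeta_Z$ involves only the $O(\ell|Z|)$ translates that meet $Z$ without containing it. It also contains a residual gradient $p/\ell$, because $\Lambda$ has $\ell(\ell-1)$ bonds per direction. Different translates sample different sites or bonds of $\Lambda$. Bonds leaving $\Lambda$ see only $\eta_c$, and their total weight is at most $C\|\eta_c\|^2\le C\langle\eta,I_\Lambda\eta\rangle$. Since $\langle\eta,r_\Lambda\eta\rangle\le C\ell^2|p|^2$, Cauchy-Schwarz gives $\|r_Z^{1/2}\zeta_Z\|^2\le C|Z|^2|p|^2/\ell$. Equation (8) and Minkowski's inequality now prove Eq. (17).

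Choose a smooth $SU(2)$ frame $\mathcal U(X)$ that rotates $\hat e_3$ into $\mathbf m_*(X)$, using rotations through $\Phi$ about the spiral axis. Moving the wave vector to the nearest point of $(4\pi/\kappa L)\mathbb Z^2$ makes the frame periodic, and changes the mean of $\mathcal E$ by $o(1)$. Put

$$
p_\mu(X)=\langle\downarrow|\mathcal U^\dagger(\partial_\mu+\tfrac i2\mathbf A_\mu\cdot\boldsymbol\sigma)\mathcal U|\uparrow\rangle,
$$

so that $|p|^2=\mathcal E/2$. Our trial state is $W_\kappa\Psi$, where

$$
\Psi=\prod_x\mathcal U(\kappa x)\;e^{\kappa(\mathcal B-\mathcal B^\dagger)}\Omega,\qquad\mathcal B=\ell^{-2}\sum_x|\eta^x_c\rangle\langle\Omega|_{\Lambda+x}.
$$

The term at $x$ acts on $\Lambda+x$ and uses $p=p(\kappa x)$.

No occupation in $\Psi$ exceeds $\ell^2$. We may therefore Taylor expand $\langle k_Z^\kappa\rangle$, bounding the remainder by finitely many local commutators. Orders zero and one vanish because $k_Z\Omega=0$. At first order in the state, the diagonal part of the frame rotation only multiplies $\Omega$ by a phase. The off-diagonal part and $\mathcal B$ together produce $\xi$. Thus

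$$
\langle k_Z^\kappa\rangle=\kappa^2\|k_Z^{1/2}\xi(p(\kappa x))\|^2+O(\kappa^3\delta_Z|Z|^{C}),
$$

where $x$ is the base point. The same expansion gives $\langle r\rangle=O(\kappa^2L^2)$. Equations (14) and (17) yield

$$
\limsup\frac{E_\kappa-E_0}{\kappa^2L^2}\le\rho_-e_* .\tag{18}
$$

For the lower bound, let $\omega$ be a translation-averaged ground state of $W_\kappa^\dagger H_\kappa W_\kappa$. Equations (15) and (18) give $\omega(r)\le C\kappa^2L^2$.

We first need an operator inequality on $\Lambda$. Write $\boldsymbol\sigma_x=2\mathbf S_x\Pi_x$, and let $\mathbf O_\mu$ be the bond average of $\boldsymbol\sigma_{x+e_\mu}-\boldsymbol\sigma_x$. For real vectors $v=(\mathbf v_1,\mathbf v_2)$, put $O(v)=\sum_\mu\mathbf v_\mu\cdot\mathbf O_\mu$. Since $P_\Lambda OP_\Lambda=0$, we can define

$$
\Gamma=P_\Lambda OK_\Lambda^{-1}OP_\Lambda .
$$

The vector $O\Omega$ has one down spin, and its overlap with $\eta$ is $\sum_\mu(v_\mu^1-iv_\mu^2)p_\mu$. By Eq. (16) and rotation invariance, the expectation of $\Gamma$ in every spin coherent state is at most $|v|^2/(2\rho_\ell\ell^2)$.

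On the representation of spin $\ell^2/2$, $\Gamma$ contains only tensors of rank at most two. For these, the upper and lower coherent-state symbols differ by factors $1+O(\ell^{-2})$ [23]. The supremum of the upper symbol bounds the norm, so $\|\Gamma\|\le(1+C\ell^{-2})|v|^2/(2\rho_\ell\ell^2)$. Completing the square in the off-diagonal block of $O$, and using Eq. (7) for the remaining block, gives

$$
\kappa O(v)\le(\ell^{-2}+C_\ell\kappa|v|)K_\Lambda+\kappa^2(1+C\ell^{-2})\frac{|v|^2}{2\rho_\ell}.\tag{19}
$$

The ground state may superpose different textures, so $v$ must be adapted to the texture. We do this with a single-site measurement, as in shadow tomography [24]. If $n_x\ne1$, record $\mathbf s_x=0$. Otherwise measure in spin coherent states, and record three times the resulting unit vector. The random field $\mathbf s$ is stationary and bounded by $3$. Its moments at distinct sites equal those of $\boldsymbol\sigma$ in $\omega$.

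Define

$$
\mathbf y_\mu(x)=\kappa^{-1}(\mathbf s_{x+e_\mu}-\mathbf s_x)-\mathbf A_\mu\times\mathbf s_x .
$$

Let $\varphi$ be a smooth, even probability density supported in a disk of radius $\delta$. Let $\varphi_\kappa(x)\propto\varphi(\kappa x)$ be its normalized lattice version. Set $\tilde y=\varphi_\kappa*y$ and $v=\rho_\ell(\varphi_\kappa*\tilde y)(0)$. Summation by parts shows that $v$ and $\tilde y$ are bounded, and change by $O(\kappa)$ under a unit translation.

Take $0\in\Lambda$, and delete from $v$ the outcomes inside $\Lambda$. This changes $v$ by $O(\kappa^2)$, and makes it a constant in the state of $\Lambda$ conditioned on all outside outcomes. We conjugate Eq. (19) by $\mathcal R_0$, apply it in this conditional state, and average over outcomes.

To evaluate the left side, use $\mathcal R_0\boldsymbol\sigma_x\mathcal R_0^\dagger=\boldsymbol\sigma_x-\kappa\sum_\mu x_\mu\mathbf A_\mu\times\boldsymbol\sigma_x+O(\kappa^2)$. It becomes $\kappa^2$ times the bond average of $\mathbb E[v\cdot y(x)]$, plus terms of the form $\kappa^2\mathbb E[v^i(s^j_{x+e_\mu}-s^j_x)]$ and an error $O(\kappa^3)$. The extra terms are also $O(\kappa^3)$ by stationarity. Furthermore,

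$$
\mathbb E[v\cdot y(x)]=\rho_\ell\,\mathbb E[\tilde y(0)\cdot\tilde y(x)]=\rho_\ell\,\mathbb E|\tilde y(0)|^2+O(\kappa),
$$

and Jensen's inequality gives $\mathbb E|v|^2\le\rho_\ell^2\,\mathbb E|\tilde y(0)|^2$.

On the right side, the change of base point used for Eq. (14) gives $\omega(\mathcal R_0K_\Lambda\mathcal R_0^\dagger)=\sum_{Z\subset\Lambda}\omega(k_Z^\kappa)+O(\kappa^3)$. All these terms are positive, and each translation class occurs at most $\ell^2$ times. Hence

$$
\frac{E_\kappa-E_0}{\kappa^2L^2}\ge\frac{\rho_\ell}2(1-C\ell^{-2})\,\mathbb E|\tilde y(0)|^2-O(\kappa).\tag{20}
$$

The fields $X\mapsto\mathbf s_{\lfloor X/\kappa\rfloor}$ lie in a weak-$*$ compact ball of $L^\infty$. Along a subsequence, they converge in law to a stationary random field $\mathbf m(X)$.

This limit has unit length. For a unit vector $\mathbf e$, the moments of a macroscopic average of $\mathbf e\cdot\mathbf s_x$ agree, up to $O(\kappa^2)$, with those of the same average of $\mathbf e\cdot\boldsymbol\sigma_x$. That operator has norm at most one, so $|\mathbf m|\le1$. Conversely, the path inequality below Eq. (7) and the bound on $\omega(r)$ give $\omega(\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y)\ge1-C\kappa^2|x-y|^2$. Thus $\mathbb E|\varphi*\mathbf m|^2\ge1-C\delta^2$, and $|\mathbf m|=1$ almost everywhere.

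In Eq. (20), $\tilde{\mathbf y}_\mu(0)$ converges in law to $D_\mu(\varphi*\mathbf m)(0)$. Let $\ell\to\infty$ and $\delta\to0$. Lower semicontinuity shows that $\mathbf m\in H^1_{\rm loc}$ almost surely, and that along the subsequence

$$
\liminf\frac{E_\kappa-E_0}{\kappa^2L^2}\ge\rho_+\,\mathbb E\,\mathcal E(\mathbf m).\tag{21}
$$

It remains to minimize $\mathbb E\,\mathcal E$ over stationary fields. For $\beta=0$ the minimum is zero, so assume $\beta>0$ and use principal axes. We add divergences to $\mathcal E$ until it becomes a sum of squares. Such calibrations have recently been used for isolated skyrmions [25].

Write $\mathbf m=(c\cos\chi,c\sin\chi,s)$, with $c=\cos\vartheta$, $s=\sin\vartheta$ and $|\vartheta|\le\pi/2$. With $f=f(\vartheta)$, define

$$
g=s+\frac1c\int_0^\vartheta(1-f)\,d\vartheta',\qquad\Xi=\frac{f^2-g^2}{c^2}.
$$

Because $\overline f=1$, $g$ is a smooth odd function of $s$, including at the poles. It satisfies $(cg)'=2c^2-f$. We need the bounds

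$$
\tfrac23\le a\le f\le1+\tfrac14\beta^2,\qquad1-\tfrac23\beta^2\le\Xi\le a^2 .\tag{22}
$$

To prove them, let $a_1=f(\pi/2)$. Direct substitution gives

$$
f=a+(a_1-a)s^2+\varrho s^2c^2,\qquad\varrho=\frac{\beta^4}{(a+a_1)(f+a)(f+a_1)}.
$$

Averaging shows that $a+a_1\le2$. Together with $a_1^2-a^2=\beta^2$, this gives $a_1\le1+\beta^2/4$. Also $\overline{f^2}\ge1$ gives $a^2\ge1-\beta^2/2$.

For $\vartheta\ge0$, integrating the equation for $g$ yields

$$
c\,(g-a_1s)=\int_\vartheta^{\pi/2}c^2(\varrho s^2+a+a_1-2)\,d\vartheta' .
$$

The integral vanishes at $\vartheta=0$. The function $\varrho s^2\propto(f-a)/(f+a_1)$ is increasing, so the integral is nonnegative. It is at most $\varrho(0)c^3/3$. Hence $0\le g-a_1s\le\varrho(0)c^2/3$ and $g+a_1s\le2a_1$. Since $\Xi=a^2-(g^2-a_1^2s^2)/c^2$, we find

$$
a^2\ge\Xi\ge a^2-\frac{\beta^4a_1}{3a(a+a_1)^2}\ge1-\frac{\beta^2}2-\frac{\beta^4}6 .
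$$

The last step uses $a_1/a\le\sqrt3$ and $(a+a_1)^2\ge2+\sqrt3$. This proves Eq. (22).

Now set $\gamma=\min(1,2\beta)$ and $z=\gamma g/f$. Away from the poles, $|z|<1$. Define

$$
\mathcal N=\partial_1[(g-s)m_2]-\partial_2[(\gamma g-\beta s)m_1]+z\,\mathbf m\cdot(\partial_1\mathbf m\times\partial_2\mathbf m).
$$

Since $z$ is odd in $m_3$, its product with the area form of the sphere is exact. Thus $\mathcal N$ is a divergence, also for $H^1_{\rm loc}$ fields by mollification. Stationarity gives $\mathbb E\,\mathcal N=0$.

Let $u_\mu=\partial_\mu\vartheta$, $w_\mu=c\,\partial_\mu\chi$ and $\Upsilon=2(\beta-\gamma)+\gamma\Xi/f$. The terms of $\mathcal E+\mathcal N$ linear in derivatives are

$$
-fu_1\sin\chi+gw_1\cos\chi+[\gamma f+2(\beta-\gamma)c^2]u_2\cos\chi+\gamma gw_2\sin\chi,
$$

and the last term of $\mathcal N$ is $z(w_1u_2-u_1w_2)$. Completing squares gives the identity

$$
\begin{aligned}
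2(\mathcal E+\mathcal N-e_*)={}&(u_1-f\sin\chi-zw_2)^2+(w_1+g\cos\chi+zu_2)^2\\
&+(1-z^2)\Big[w_2^2+\Big(u_2+\frac{c^2\Upsilon\cos\chi}{1-z^2}\Big)^2\Big]+\Delta\,m_1^2,
\end{aligned}\tag{23}
$$

where

$$
\Delta=\Xi-1+\beta^2-\frac{c^2\Upsilon^2}{1-z^2},\qquad1-z^2=1-\gamma^2+\frac{\gamma^2c^2\Xi}{f^2}.
$$

We check the sign of $\Delta$ in two ranges. For $0<\beta\le1/2$, Eq. (22) gives $0\le1-\Xi/f\le11\beta^2/12$, so $\Upsilon^2\le121\beta^2/576$. It also gives $(1-z^2)/c^2\ge\Xi/f^2\ge\frac56(\frac{16}{17})^2$. Therefore $\Delta\ge\beta^2/3-0.29\beta^2>0$.

For $1/2\le\beta\le1$ we have $\gamma=1$, and

$$
\Xi\Delta=(1-\beta)\big[\Xi(4f-1-\beta)-4(1-\beta)f^2\big].
$$

Replace $\Xi$ in the bracket by its lower bound $1-2\beta^2/3$. The result is concave in $f$, so it suffices to check the endpoints in Eq. (22). At $f=1+\beta^2/4$ it equals

$$
\beta^3-(1-\beta)^3+\tfrac1{12}\beta^3(1-\beta)(8-3\beta)>0 .
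$$

At $f=2/3$ it is at least $(4-11\beta+9\beta^2)/9>0$, where we used $1-2\beta^2/3\ge4/3-\beta$. Thus $\Delta>0$ for $0<\beta<1$, and $\Delta=0$ for $\beta=1$.

Almost everywhere on the set $\{\mathbf m=\pm\hat e_3\}$, the derivatives vanish and $\mathcal E+\mathcal N=(1+\beta^2)/2>e_*$. Together with Eq. (23), this proves $\mathbb E\,\mathcal E\ge e_*$.

If equality holds, the polar set has measure zero and every term in Eq. (23) vanishes. This means

$$
\nabla\chi=0,\qquad\nabla\vartheta=f(\vartheta)(\sin\chi,-\cos\chi),
$$

with $\cos\chi=0$ in addition when $\beta<1$. The field is then Lipschitz. Each component of the complement of the polar set is a full strip, across which $\mathbf m$ turns from one pole to the other. These strips are disjoint and have equal width, so they are parallel and tile the plane. Continuity forces $\chi$ to change by $\pi$ between neighboring strips. Hence $\mathbf m$ is a translate of $\mathbf m_*$, rotated if $\beta=1$. Conversely, the right side of Eq. (23) vanishes on $\mathbf m_*$, which confirms the value of $e_*$ in Eq. (4).

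We can now finish the proof. Equations (18) and (21) give

$$
\rho_+e_*\le\rho_+\,\mathbb E\,\mathcal E(\mathbf m)\le\rho_-e_* .
$$

Taking any $\beta>0$ shows that $\rho_+=\rho_-=:\rho$. Since the subsequence was arbitrary, statement (A) follows. For $\beta>0$, every limit field is a minimizer and hence a spiral, whose phase is uniform by stationarity.

For statement (B) we must undo the dressing. Each term of $G$ commutes with the total spin on its support. Gauging it, and replacing $\boldsymbol\psi$ by a constant on that support, each cost $O(\kappa)$ times a power of $|Z|$. Summing the commutators gives $\|W_\kappa^\dagger MW_\kappa-M\|=O(\kappa)$. Because $\omega(I_x)=O(\kappa^2)$, replacing $2\mathbf S_x$ by $\boldsymbol\sigma_x$ changes $\omega(M^2)^{1/2}$ by $O(\kappa)$. Replacing $\boldsymbol\sigma_x$ by $\mathbf s_x$ affects only coincident sites, which contribute $O(\kappa^2)$. This proves Eq. (6).

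The same proof covers the spin-$\frac12$ superexchange model of Ref. [11]. In that case $W=1$, $k_{xy}=Jh_{xy}$, and $\rho=t^2/U$ exactly.

We turn to the pitch. By Eq. (4), the lattice wave number of the spiral is $\kappa Q$, where

$$
Q=\frac1{\overline f\;\overline{1/f}}=\frac{\pi^2}{4\,\mathsf E(k)\mathsf K(k)},\qquad\frac{k}{\mathsf E(k)}=\frac{2\beta}{\pi}.\tag{24}
$$

Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $k$. Since $\mathbf m_*$ changes sign over half a period, the limiting structure factor consists of peaks at odd multiples of $Q$. These peaks carry the full saturated moment.

The single-particle band minima lie at wave number $\kappa/2$ to leading order. A condensate superposing two opposite minima therefore has spin wave number $\kappa$, which is the value assigned to the Mott state in Ref. [11]. However, Cauchy-Schwarz applied to Eq. (24) gives $Q<1$ for every $\beta>0$. At small $\beta$, $Q=1-\beta^4/32+\cdots$. For Rashba coupling, the series for the elliptic integrals give $a^2\approx0.532$, $e_*\approx0.234$ and $Q\approx0.967$. The two pitches thus differ by a finite factor even as the SO coupling tends to zero, and this factor does not depend on $t/U$.

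The result has definite limits. It describes order on the scale $1/\kappa$, and does not establish long-range order at fixed $\kappa$. For $\beta=1$, the direction of the spiral is not selected at this order. The interaction is assumed to be spin independent, and we have not estimated $\epsilon_0$. The result also does not transfer to $|\lambda|\gg|t_0|$ through the sublattice transformation of Ref. [11], because that transformation gives the DM term on horizontal bonds a sign that alternates between rows.

In conclusion, the weakly SO coupled bosonic Mott insulator at small fixed $t/U$ is governed by a gauged sigma model with a single renormalized stiffness. For every non-Abelian uniform coupling, its limiting texture is the coplanar spiral of Eq. (4), with the universal pitch of Eq. (24).

---

[1] I. Dzyaloshinsky, J. Phys. Chem. Solids **4**, 241 (1958); T. Moriya, Phys. Rev. **120**, 91 (1960).

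[2] I. E. Dzyaloshinskii, Sov. Phys. JETP **20**, 665 (1965).

[3] L. Shekhtman, O. Entin-Wohlman, and A. Aharony, Phys. Rev. Lett. **69**, 836 (1992).

[4] J. Fröhlich and U. M. Studer, Rev. Mod. Phys. **65**, 733 (1993).

[5] B. Schroers, arXiv:1905.06285.

[6] D. Hill, V. Slastikov, and O. Tchernyshyov, arXiv:2008.08681.

[7] A. Zheludev *et al.*, arXiv:cond-mat/9805236.

[8] J. Chovan, N. Papanicolaou, and S. Komineas, arXiv:cond-mat/0103217.

[9] C. Ross, N. Sakai, and M. Nitta, arXiv:2012.08800.

[10] B. Schroers, M. Speight, and T. Winyard, arXiv:2512.19590.

[11] Z. Cai, X. Zhou, and C. Wu, arXiv:1205.3116.

[12] W. S. Cole, S. Zhang, A. Paramekanti, and N. Trivedi, Phys. Rev. Lett. **109**, 085302 (2012).

[13] J. Radić, A. Di Ciolo, K. Sun, and V. Galitski, Phys. Rev. Lett. **109**, 085303 (2012).

[14] M. Gong, Y. Qian, M. Yan, V. W. Scarola, and C. Zhang, Sci. Rep. **5**, 10050 (2015).

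[15] F. Sun, J. Ye, and W.-M. Liu, Phys. Rev. A **92**, 043609 (2015).

[16] F. Sun and J. Ye, arXiv:1603.00451.

[17] L. He, A. Ji, and W. Hofstetter, Phys. Rev. A **92**, 023630 (2015).

[18] C. Wang, M. Gong, Y. Han, G. Guo, and L. He, arXiv:1701.07722.

[19] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

[20] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

[21] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[22] J. Quastel, Commun. Pure Appl. Math. **45**, 623 (1992).

[23] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[24] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[25] X. Duan, arXiv:2610.39651; G. Di Fratta, C. B. Muratov, T. M. Simon, and V. V. Slastikov, arXiv:2611.02141.
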